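\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}

\begin{document}

\title[A short proof of stability of planar shocks]{A short proof of the stability of planar viscous shock waves for the three-dimensional compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
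T.~Wang and Y.~Wang proved that weak planar viscous shocks of the barotropic Navier--Stokes equations on $\R\times\T^2$ are asymptotically stable, up to a time-dependent shift, under small $H^2$ perturbations with no condition on their mass. We give a short and self-contained proof of their theorem, with a smallness threshold independent of the shock strength. The new point is the shift, which moves the center of the profile along a linearized characteristic. This choice completes a square pointwise in the relative entropy identity. The viscosity then absorbs what is left, by the fundamental theorem of calculus and the fact that $\ln2<1$. We use neither the sharp weighted Poincar\'e inequality nor an effective velocity, and we estimate all derivatives together from one system with constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the large-time behavior of the three-dimensional (3D) compressible Navier--Stokes equations
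\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\cL u:=\mu\Delta u+(\mu+\lambda)\nabla\dv u
\end{aligned}
\right.
\end{equation}
in $\Omega=\R\times\T^2$, where $\T=\R/\mathbb Z$. The unknowns are the density $\rho>0$ and the velocity $u=(u_1,u_2,u_3)$. The pressure is $p=b\rho^\gamma$ with $b>0$ and $\gamma>1$. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\mu+\lambda>0$. The initial data $(\rho_0,u_0)$ tend to constant states $(\rho_\pm,u_\pm)$, $u_\pm=(u_{1\pm},0,0)$, as $x_1\to\pm\infty$. When a shock of the Euler equations joins these states, the solution is expected to approach the corresponding traveling wave of \eqref{ns}.

\medskip
In one dimension, Matsumura--Nishihara \cite{MN} and Goodman \cite{G} proved stability of viscous shocks by estimating the anti-derivative of the perturbation, which requires zero mass. That restriction was lifted, for various classes of systems, by Liu \cite{L}, Szepessy--Xin \cite{SX} and Mascia--Zumbrun \cite{MZ}. A different approach combines the relative entropy of Dafermos and DiPerna with a time-dependent shift \cite{Le,KV0} and a weight. This is the $a$-contraction method, developed for Navier--Stokes shocks by Kang--Vasseur \cite{KV} and applied to large-time behavior by Kang--Vasseur--Wang \cite{KVW}.

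\medskip
For the 3D system \eqref{ns}, Wang--Wang \cite{WW} proved the stability of weak planar shocks under general small $H^2$ perturbations. They use an effective velocity, a weight whose amplitude is the square root of the shock strength, and a 3D sharp weighted Poincar\'e inequality. Four further energy estimates then lead to the $H^2$ bound. The result has been extended to two shocks \cite{KL,W} and to the outflow problem \cite{KKL}. Yuan \cite{Y} treated zero-mass and oscillating perturbations by anti-derivatives.

\medskip
The method has since been simplified in two ways. Han--Kang--Lee \cite{HKL} dispensed with the effective velocity in one dimension. Kwon--Meng--Vasseur \cite{KMV}, following Meng \cite{M}, gave a streamlined account for systems with positive definite viscosity, in which the amplitude of the weight is a fixed multiple of the shock strength. The proofs in \cite{WW,KL,HKL,KMV} nevertheless have the same core. The shift is defined by a weighted integral across the shock layer, so as to control a mean value. The layer is mapped onto $[0,1]$, and the deviation from the mean is estimated by the sharp inequality
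\begin{equation}\label{KVineq}
\int_0^1\Big|f-\int_0^1f\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy
\end{equation}
of \cite[Lemma 2.9]{KV}, or by its 3D version.

\medskip
Our purpose is to prove the theorem of \cite{WW} without this core. The idea can be seen on the Burgers equation $u_t+uu_x=u_{xx}$ and its shock $-2\tanh x$. The perturbation $w(t,x)=u(t,x+X(t))+2\tanh x$ satisfies
\[
\frac12\frac d{dt}\int w^2dx+\int w_x^2\,dx=\int(w^2-2\dot Xw)\sech^2x\,dx .
\]
Let $X$ be a characteristic, that is, $\dot X=u(t,X)=w(t,0)$. Then
\[
w^2-2\dot Xw=\big(w-w(t,0)\big)^2-\dot X^2\le|x|\,\Big|\int_0^xw_x^2\Big|-\dot X^2 .
\]
Since $\int_0^\infty x\sech^2x\,dx=\ln 2$, the right side of the identity is at most $\ln2\int w_x^2\,dx-2\dot X^2$, and the estimate closes. We carry this computation over to \eqref{ns} as follows.

\begin{itemize}
\item[i).] The speed of the shift is $\frac{\gamma+1}2$ times the velocity perturbation on the central cross-section of the shock, averaged over $\T^2$. The Burgers computation then applies to the transverse average, on which the full longitudinal viscosity $2\mu+\lambda$ acts (Lemma \ref{hardy}).

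\item[ii).] In the original velocity variable, the perturbation equations have a single scalar source, see \eqref{pert}. It contains only the shift and one linear combination $z$ of the unknowns, and the weight damps $z$. The $L^2$ estimate thus reduces to one pointwise inequality for a quadratic form.

\item[iii).] For the derivatives, the shock is a small perturbation of a constant state. One bound on the remainder and two inner products give all higher-order estimates.
\end{itemize}

The argument stays within the framework of relative entropy with weight and shift, and several of its ingredients are known. The use of the original velocity is due to \cite{HKL}. A weight of fixed slope that damps the other characteristic fields goes back to \cite{G}, and we use it as in \cite{M,KMV}. The splitting into a transverse average and a remainder appears in \cite{Y}, and the cross term in iii) is that of Matsumura--Nishida \cite{MNd}. Shifts driven by point values of the solution are used for inviscid shocks in \cite{Le}. The bound $|f(x)-f(0)|^2\le |x|\int|f'|^2$ is familiar from the study of boundary layers \cite{KNZ}. What we have not found in the literature is that these last two devices together can replace \eqref{KVineq} for a viscous shock.

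\medskip
Section \ref{sec2} describes the profile and states the theorem. In Section \ref{sec3} we construct the shift and deduce the theorem from local existence and an a priori estimate. That estimate is proved in Section \ref{sec4}. Local existence is classical, and we include its proof in the appendix for completeness.

\section{Planar viscous shock and main result}\label{sec2}

\subsection{Viscous shock wave}
Let $v=1/\rho$, $p(v)=bv^{-\gamma}$ and $D_t=\partial_t+u\cdot\nabla$. Then \eqref{ns} reads
\begin{equation}\label{nsv}
D_tv=v\dv u,\qquad D_tu+v\nabla p(v)=v\cL u .
\end{equation}
We treat 2-shocks, since the reflection $x_1\mapsto-x_1$ exchanges the two families. The Rankine--Hugoniot and Lax conditions for a 2-shock of speed $\sigma$ amount to
\[
v_-<v_+,\qquad \sigma=u_{1\pm}+mv_\pm,\qquad m:=\Big(\frac{p(v_-)-p(v_+)}{v_+-v_-}\Big)^{1/2}.
\]
We fix the right state and define the shock strength $\delta$ and two constants by
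\[
\delta=p(v_-)-p(v_+),\qquad \kappa=2\mu+\lambda,\qquad \beta=\frac{p''(v_+)}{2|p'(v_+)|}=\frac{\gamma+1}{2v_+}.
\]
For small $\delta$, the difference $v_+-v_-$ is comparable to $\delta$, and
\begin{equation}\label{coef}
p'(s)=-m^2+O(\delta),\qquad \tfrac12p''(s)=\beta m^2+O(\delta)\qquad(v_-\le s\le v_+).
\end{equation}
A planar viscous shock is a solution $(v^s,u^s)(x_1-\sigma t)$ of \eqref{nsv}, with $u^s=(u^s_1,0,0)$, that has these end states. Its equations are
\begin{equation}\label{profile}
u_1^s=\sigma-mv^s,\qquad \kappa(u_1^s)''=p(v^s)'-m(u_1^s)' .
\end{equation}

\begin{lemma}\label{shock}
The profile exists and is unique up to translation. Normalize it by $v^s(0)=\frac12(v_-+v_+)$. Then, for small $\delta$,
\begin{gather}
0<(v^s)'\le C\delta^2,\qquad |(v^s)''|+|(v^s)'''|\le C(v^s)',\label{der}\\
\beta m\int_{\R_\pm}|\xi|\,(v^s)'(\xi)\,d\xi\le(\ln2+C\delta)\,\kappa .\label{moment}
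\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{profile} once gives the scalar autonomous equation
\[
\kappa m(v^s)'=p(v_-)-m^2(v^s-v_-)-p(v^s)=\tfrac12p''(\zeta)(v^s-v_-)(v_+-v^s).
\]
The second equality, with some $\zeta\in[v_-,v_+]$, is the error formula for linear interpolation of $p$ at $v_\pm$. The right side is positive on $(v_-,v_+)$ and vanishes at the endpoints. This gives existence, uniqueness up to translation, and the first bound in \eqref{der}. Differentiating the first equality gives the second bound. By Tonelli's theorem, the equation above and \eqref{coef},
\[
\beta m\int_0^\infty\xi(v^s)'d\xi=\beta m\int_0^\infty(v_+-v^s)\,d\xi
\le(1+C\delta)\kappa\int_0^\infty\frac{(v^s)'}{v^s-v_-}\,d\xi ,
\]
and the last integral equals $\ln2$. On $\R_-$ the roles of $v_+-v^s$ and $v^s-v_-$ are exchanged.
\end{proof}

\subsection{Main result}
A \emph{solution on $[0,T]$} will mean a solution of \eqref{nsv} with $\inf v>0$ such that
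\[
(v,u)-(v^s,u^s)(x_1-\sigma t)\in C([0,T];H^2),\qquad u-u^s(x_1-\sigma t)\in L^2(0,T;H^3).
\]
By \eqref{der} we have $(v^s)'\in H^2(\R)$. Hence this class does not change when the profile is shifted by a continuous function of time.

\begin{theorem}[Wang--Wang \cite{WW}]\label{thm}
There exist $\delta_0,\varepsilon_0>0$, depending only on $v_+,b,\gamma,\mu,\lambda$, with the following property. Let $(v^s,u^s)(x_1-\sigma t)$ be a planar viscous 2-shock of strength $\delta\le\delta_0$, and suppose that
\[
\|(v_0-v^s,u_0-u^s)\|_{H^2(\Omega)}\le\varepsilon_0 .
\]
Then \eqref{nsv} has a unique global solution with data $(v_0,u_0)$. Moreover, there is a shift $X\in C^1([0,\infty))$ for which the perturbation
\begin{equation}\label{U}
U=(\phi,\psi):=(v,u)(t,x)-(v^s,u^s)(x_1-\sigma t-X(t))
\end{equation}
satisfies
\begin{gather}
U\in C([0,\infty);H^2),\qquad\nabla\phi\in L^2(0,\infty;H^1),\qquad\nabla\psi\in L^2(0,\infty;H^2),\label{space}\\
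\lim_{t\to\infty}\|U(t)\|_{L^\infty}=0,\qquad\lim_{t\to\infty}\dot X(t)=0.\label{limit}
\end{gather}
\end{theorem}

\begin{remark}
As in \cite{WW}, the threshold $\varepsilon_0$ is independent of $\delta$, the mass of the perturbation is unrestricted, and \eqref{limit} implies $X(t)=o(t)$.
\end{remark}

\begin{remark}
The proof uses only that $p$ is smooth with $p'<0<p''$ near $v_+$. For such a pressure, the factor $\frac{\gamma+1}2$ below is to be read as $\beta v_+$.
\end{remark}

\noindent\textbf{Notation.} The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $v_+,b,\gamma,\mu,\lambda$. Integrals and norms are taken over $\Omega$ unless indicated otherwise. We write $\|\cdot\|$ for the $L^2$ norm, $\|h\|_{H^k}^2=\sum_{l\le k}\|\nabla^lh\|^2$, and
\[
\bar h(x_1)=\int_{\T^2}h\,dx_2dx_3,\qquad \cV(\psi)=\mu\|\nabla\psi\|^2+(\mu+\lambda)\|\dv\psi\|^2 .
\]
After a translation and a Galilean transformation, neither of which affects the theorem, we assume from now on that $v^s(0)=\frac12(v_-+v_+)$ and $u_+=0$.

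\section{Proof of the main result}\label{sec3}

\subsection{Elementary inequalities}
The following lemma takes the place of the sharp Poincar\'e inequality.

\begin{lemma}\label{hardy}
If $\delta$ is small, then every $\psi\in H^1(\Omega;\R^3)$ satisfies
\[
\beta m\int(v^s)'(x_1)\,|\psi_1-\bar\psi_1(0)|^2dx\le\frac7{10}\,\cV(\psi).
\]
\end{lemma}

\begin{proof}
The functions $\bar\psi_1-\bar\psi_1(0)$ and $\psi_1-\bar\psi_1$ are orthogonal on each cross-section, so we may estimate them separately. For $x_1\in\R_\pm$, the Cauchy--Schwarz inequality gives $|\bar\psi_1(x_1)-\bar\psi_1(0)|^2\le|x_1|\int_{\R_\pm}|\bar\psi_1'|^2$. By \eqref{moment}, the first function therefore contributes at most $(\ln2+C\delta)\kappa\int_\R|\bar\psi_1'|^2$. By periodicity, $\bar\psi_1'$ is the transverse average both of $\partial_1\psi_1$ and of $\dv\psi$. Since $\kappa=\mu+(\mu+\lambda)$, Jensen's inequality yields $\kappa\int_\R|\bar\psi_1'|^2\le\cV(\psi)$.

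By \eqref{der} and the usual Poincar\'e inequality on $\T^2$, the second function contributes at most $C\delta^2\|\nabla\psi\|^2$. The lemma follows because $\ln2<\frac7{10}$.
\end{proof}

We also record two consequences of the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. First, let $\cM=W^{2,\infty}+H^2$, with the usual norm of a sum of spaces. Leibniz' rule, and duality when $k=-1$, give
\begin{equation}\label{mult}
\|\Phi h\|_{H^k}\le C\|\Phi\|_{\cM}\|h\|_{H^k},\qquad k=-1,0,1,2 .
\end{equation}
Second, $\|\bar h\|_{L^\infty}^2\le2\|h\|\|\partial_1h\|$ and $\|h-\bar h\|_{L^\infty}\le C\|h-\bar h\|_{H^2}\le C\|\nabla h\|_{H^1}$. Hence
\begin{equation}\label{sup}
\|h\|_{L^\infty}^2\le C\|h\|_{H^2}\|\nabla h\|_{H^1}.
\end{equation}

\subsection{Construction of the shift}
Given a solution on $[0,T]$, we define $X$ by
\begin{equation}\label{X}
\dot X(t)=\frac{\gamma+1}2\Big(\bar u_1\big(t,\sigma t+X(t)\big)-u_1^s(0)\Big),\qquad X(0)=0 .
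\end{equation}
The factor $\frac{\gamma+1}2$ is the derivative of the second characteristic speed with respect to $u_1$ along a 2-wave. Since $H^2(\R)\subset C_b^1(\R)$, the right side of \eqref{X} is bounded, continuous, and uniformly Lipschitz in $X$. So there is a unique solution $X\in C^1([0,T])$.

We write $(\tv,\tu)=(v^s,u^s)(x_1-\sigma t-X(t))$ and use a prime for its $x_1$-derivative. With $U$ as in \eqref{U}, equation \eqref{X} says that
\begin{equation}\label{X2}
\dot X=\beta v_+\psi_*,\qquad \psi_*(t):=\bar\psi_1\big(t,\sigma t+X(t)\big).
\end{equation}
In particular, $|\dot X|\le C\|U\|_{L^\infty}$.

\subsection{Proof of Theorem \ref{thm}}
We combine the next two propositions.

\begin{proposition}[Local existence]\label{local}
There exist $r_0,T_0>0$ such that, if $\delta$ is small and $\|(v_0-v^s,u_0-u^s)\|_{H^2}\le r_0$, then there is a solution on $[0,T_0]$ with data $(v_0,u_0)$. Any two solutions with these data agree near $t=0$.
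\end{proposition}

By translation invariance, the same constants serve for every initial time and every translate of the profile. Next, set
\[
\cG=\int\tv'\big(|U|^2+\dot X^2\big)dx,\qquad \cD=\cG+\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^2}^2 .
\]

\begin{proposition}[A priori estimates]\label{priori}
There exist $\delta_0,\chi_0>0$ and $C_0\ge1$, independent of $T$, such that the following holds. If $\delta\le\delta_0$ and a solution on $[0,T]$ satisfies $\chi:=\sup_{[0,T]}\|U\|_{H^2}\le\chi_0$, then
\begin{gather}
\sup_{[0,T]}\|U\|_{H^2}^2+\int_0^T\cD\,dt\le C_0\|U(0)\|_{H^2}^2,\label{apriori}\\
\|\nabla U(t)\|_{H^1}^2\le C_0\int_{t-1}^t\cD\,d\tau\qquad(1\le t\le T).\label{decay}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume $\chi_0\le r_0$, and we take $\varepsilon_0=\chi_0/(2\sqrt{C_0})$. Proposition \ref{local} gives a solution near $t=0$. As long as $\|U\|_{H^2}\le\chi_0$, it also lets us continue the solution by the fixed time $T_0$, around the current translate of the profile. The shift is continued by \eqref{X}. The function $t\mapsto\|U(t)\|_{H^2}$ is continuous, and \eqref{apriori} improves the bound $\chi_0$ to $\chi_0/2$. Hence the solution is global and \eqref{apriori} holds for every $T$, which gives \eqref{space}. Another solution with the same data cannot separate from this one, by the local uniqueness statement applied at the last time up to which the two agree.

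Since $\cD\in L^1(0,\infty)$, \eqref{decay} shows that $\|\nabla U(t)\|_{H^1}\to0$. Now \eqref{limit} follows from \eqref{sup} and \eqref{X2}.
\end{proof}

\section{Uniform-in-time $H^2$ estimates}\label{sec4}

In this section we assume the hypotheses of Proposition \ref{priori}, with $\delta$ and $\chi$ small. Thus $|U|+|\dot X|\le C\chi$ pointwise, and $v_+/2\le v\le2v_+$. Differential inequalities in time hold almost everywhere, for absolutely continuous functions.

\subsection{The perturbation equations}
Put
\[
z=\psi_1+m\phi,\qquad P=p(v)-p(\tv).
\]
The first equation in \eqref{profile} gives $u_1-\sigma=z-mv$. Therefore
\begin{equation}\label{Dt}
D_t\tv=(z-\dot X-mv)\,\tv',\qquad D_t\tu=-m(D_t\tv)\,e_1,
\end{equation}
where $e_1=(1,0,0)$. Also by \eqref{profile}, $\dv\tu=-m\tv'$ and $\cL\tu-\nabla p(\tv)=m^2\tv'e_1$. When we subtract \eqref{Dt} from \eqref{nsv}, these two terms cancel the terms containing $mv$, and we obtain
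\begin{equation}\label{pert}
\left\{
\begin{aligned}
&D_t\phi-v\dv\psi=-(z-\dot X)\,\tv',\\
&D_t\psi+v\nabla P-v\cL\psi=m(z-\dot X)\,\tv'e_1 .
\end{aligned}
\right.
\end{equation}

\subsection{Estimate for $\|U\|$}
Define the relative entropy, the weight and the weighted energy by
\[
\eta=\int_v^{\tv}\big(p(s)-p(\tv)\big)ds+\frac{|\psi|^2}2,\qquad a=1+K(\tv-v_-),\qquad\cE_0=\int\rho a\eta\,dx .
\]
The constant $K>0$ will be fixed in terms of $\beta$ and $v_+$ alone. Then $1\le a\le1+C\delta$, and $\cE_0$ is comparable to $\|U\|^2$.

\begin{lemma}\label{zero}
For a suitable $K$, we have $\dfrac{d\cE_0}{dt}+c\big(\cG+\|\nabla\psi\|^2\big)\le0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the entropy identity.} Let $p(v|\tv)=P-p'(\tv)\phi$. The chain rule gives $D_t\eta=-PD_t\phi-p(v|\tv)D_t\tv+\psi\cdot D_t\psi$. By \eqref{Dt} and \eqref{pert},
\[
\rho D_t\eta=-\dv(P\psi)+\psi\cdot\cL\psi+\tv'\Big[m\,p(v|\tv)+\rho(z-\dot X)\big(p'(\tv)\phi+m\psi_1\big)\Big].
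\]
Moreover, $\rho D_ta=K\tv'\big(\rho(z-\dot X)-m\big)$. Conservation of mass gives $\frac d{dt}\cE_0=\int\rho D_t(a\eta)\,dx$. After one integration by parts,
\begin{equation}\label{identity}
\frac{d\cE_0}{dt}=\int a\,\psi\cdot\cL\psi\,dx+\int\tv'R\,dx,
\end{equation}
where
\[
R=K\Big[P\psi_1-m\eta+\rho(z-\dot X)\eta\Big]+a\Big[m\,p(v|\tv)+\rho(z-\dot X)\big(p'(\tv)\phi+m\psi_1\big)\Big].
\]

\emph{Step 2: a pointwise bound for $R$.} By \eqref{coef} and Taylor's formula, up to relative errors $O(\delta+\chi)$,
\[
P\simeq-m^2\phi,\qquad\eta\simeq\tfrac12(m^2\phi^2+|\psi|^2),\qquad p(v|\tv)\simeq\beta m^2\phi^2,
\]
and $p'(\tv)\simeq-m^2$, $\rho\simeq\rho_+$, $a\simeq1$. The term $\rho(z-\dot X)\eta$ is $O(\chi)|U|^2$. Substituting $m\phi=z-\psi_1$ and $\rho_+\dot X=\beta\psi_*$, we find
\begin{equation}\label{Rq}
R=mq+O(\delta+\chi)\big(|U|^2+\dot X^2\big),
\end{equation}
with the quadratic form
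\[
q=\beta(\psi_1-z)^2+(\rho_+z-\beta\psi_*)(2\psi_1-z)-\frac K2\big(z^2+\psi_2^2+\psi_3^2\big).
\]
As for the Burgers equation, the shift completes a square. With $w=\psi_1-\psi_*$,
\[
q=\beta w^2-\beta\psi_*^2+z\Big[(\rho_+-\beta)(2\psi_1-z)+\beta\psi_*\Big]-\frac K2\big(z^2+\psi_2^2+\psi_3^2\big).
\]
By Young's inequality, the third term is at most $\frac\beta8(w^2+\psi_*^2)+C_1z^2$, where $C_1$ depends only on $\beta$ and $\rho_+$. We fix $K=2C_1+\frac\beta4$ and get
\[
q\le\frac54\beta w^2-\frac\beta8\big(w^2+\psi_*^2+z^2+\psi_2^2+\psi_3^2\big).
\]
The last bracket is comparable to $|U|^2+\dot X^2$. So, for small $\delta+\chi$, \eqref{Rq} gives
\begin{equation}\label{pointwise}
R\le\frac54\beta m\,(\psi_1-\psi_*)^2-c\big(|U|^2+\dot X^2\big).
\end{equation}

\emph{Step 3: the viscous term.} We integrate \eqref{pointwise} against $\tv'$ and apply Lemma \ref{hardy}, translated to the center $\sigma t+X(t)$. This gives
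\[
\int\tv'R\,dx\le\frac78\cV(\psi)-c\,\cG .
\]
Since $a\ge1$ and $a'=K\tv'\le C\delta^2$, an integration by parts gives
\[
\int a\,\psi\cdot\cL\psi\,dx\le-\cV(\psi)+C\int\tv'|\psi||\nabla\psi|\,dx\le-\cV(\psi)+C\delta\big(\cG+\cV(\psi)\big).
\]
Inserting both bounds in \eqref{identity} proves the lemma.
\end{proof}

\subsection{Estimates for $\|\nabla U\|_{H^1}$}
Let $\langle\cdot,\cdot\rangle$ denote the inner product of $H^1$, and set
\[
\cE_1=\frac12\Big(m^2\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^1}^2\Big),\qquad\cE_2=-\langle\psi,\nabla\phi\rangle .
\]

\begin{lemma}\label{high}
We have
\begin{align}
\frac{d\cE_1}{dt}+c\|\nabla^2\psi\|_{H^1}^2&\le C(\delta+\chi)\cD,\label{E1}\\
\frac{d\cE_2}{dt}+c\|\nabla\phi\|_{H^1}^2&\le C\|\nabla\psi\|_{H^2}^2+C(\delta+\chi)\cD.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: freezing the coefficients.} We write \eqref{pert} as
\begin{equation}\label{frozen}
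\partial_t\phi=v_+\dv\psi-u\cdot\nabla\phi+f,\qquad\partial_t\psi=v_+m^2\nabla\phi+v_+\cL\psi+g,
\end{equation}
where
\begin{align*}
f&=(v-v_+)\dv\psi-(z-\dot X)\tv',\\
g&=(v-v_+)\cL\psi-u\cdot\nabla\psi-\big(vp'(v)+v_+m^2\big)\nabla\phi\\
&\quad+\Big[m(z-\dot X)-v\big(p'(v)-p'(\tv)\big)\Big]\tv'e_1 .
\end{align*}
We claim that
\begin{equation}\label{rem}
\|f\|_{H^2}+\|g\|_{H^1}+\|u\cdot\nabla\phi\|_{H^1}\le C(\delta+\chi)\sqrt{\cD}.
\end{equation}
Recall that $u_+=0$. Each of the coefficients $u$, $v-v_+$ and $vp'(v)+v_+m^2$ is the sum of its value on the profile, which is $O(\delta)$ in $W^{2,\infty}$, and a function that is $O(\chi)$ in $H^2$. So \eqref{mult} bounds all terms without the factor $\tv'$. By \eqref{der}, the terms with that factor, and their derivatives up to the order required in \eqref{rem}, are bounded pointwise by
\[
C\tv'\big(|\dot X|+|U|+|\nabla U|+|\nabla^2U|\big).
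\]
Since $\tv'\le C\delta^2$, this has $L^2$ norm at most $C\delta\sqrt\cD$. The claim follows.

\emph{Step 2: proof of \eqref{E1}.} Pair the gradient of the first equation in \eqref{frozen} with $m^2\nabla\phi$, and the second equation with $-\Delta\psi$. The coupling terms cancel because $\langle\nabla\phi,\nabla\dv\psi\rangle=\langle\nabla\phi,\Delta\psi\rangle$. Also $\langle\cL\psi,\Delta\psi\rangle\ge\mu\|\nabla^2\psi\|_{H^1}^2$. Hence
\[
\frac{d\cE_1}{dt}+v_+\mu\|\nabla^2\psi\|_{H^1}^2\le m^2\langle\nabla f,\nabla\phi\rangle-\langle g,\Delta\psi\rangle-m^2\langle\nabla(u\cdot\nabla\phi),\nabla\phi\rangle .
\]
The first two terms on the right are controlled by \eqref{rem}. The last inner product is a sum, over derivatives $\partial^\alpha$ of order one and two, of
\begin{equation}\label{transport}
\int\partial^\alpha\phi\,[\partial^\alpha,u\cdot\nabla]\phi\,dx-\frac12\int|\partial^\alpha\phi|^2\dv u\,dx .
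\end{equation}
The commutators are $\partial_iu\cdot\nabla\phi$ and $\partial_i(\partial_ju\cdot\nabla\phi)+\partial_iu\cdot\nabla\partial_j\phi$. By \eqref{mult} and $\|\nabla\phi\|_{H^1}\le\chi$, the absolute value of \eqref{transport} is at most
\[
C\|\nabla u\|_{\cM}\|\nabla\phi\|_{H^1}^2\le C\big(\delta+\|\nabla\psi\|_{H^2}\big)\|\nabla\phi\|_{H^1}^2\le C(\delta+\chi)\cD .
\]
This proves \eqref{E1}.

These computations are valid in our class of solutions. Indeed, \eqref{frozen} gives $\partial_tU\in L^2(0,T;H^1)$, and $\psi\in L^2(0,T;H^3)$. Since $u\in L^2(0,T;W^{1,\infty})$, the form \eqref{transport} of the transport term follows for $|\alpha|=2$ by mollification and Friedrichs' commutator lemma.

\emph{Step 3: proof of \eqref{E2}.} By \eqref{frozen},
\begin{align*}
\frac{d\cE_2}{dt}&=-\langle\partial_t\psi,\nabla\phi\rangle+\langle\dv\psi,\partial_t\phi\rangle\\
&=-v_+m^2\|\nabla\phi\|_{H^1}^2-\langle v_+\cL\psi+g,\nabla\phi\rangle+\langle\dv\psi,\,v_+\dv\psi-u\cdot\nabla\phi+f\rangle .
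\end{align*}
Young's inequality and \eqref{rem} give \eqref{E2}.
\end{proof}

\subsection{Proof of Proposition \ref{priori}}
Let $\cE=\cE_0+\cE_1+\theta\cE_2$. We fix $\theta>0$, independently of $\delta$ and $\chi$, so small that two things hold. First, $\cE$ is comparable to $\|U\|_{H^2}^2$. Second, $\theta$ times the term $C\|\nabla\psi\|_{H^2}^2$ in \eqref{E2} is at most half the dissipation supplied by Lemma \ref{zero} and \eqref{E1}. Then
\[
\frac{d\cE}{dt}+c\,\cD\le C(\delta+\chi)\cD .
\]
For small $\delta_0$ and $\chi_0$ the right side is absorbed, and integration in time gives \eqref{apriori}.

By \eqref{E1}, $\cE_1(t)\le\cE_1(s)+C\int_{t-1}^t\cD\,d\tau$ for $t-1\le s\le t$. Averaging over $s$ and using $\cE_1\le C\cD$ gives \eqref{decay}. \qed

\appendix
\section{Proof of Proposition \ref{local}}

We use the usual contraction argument. The derivation of \eqref{pert} is valid for any $C^1$ shift, and here we take $X\equiv0$. The system becomes
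\begin{align*}
\partial_t\phi+u\cdot\nabla\phi&=F:=v\dv\psi-z\tv',\\
\partial_t\psi-v_+\cL\psi&=G:=(v-v_+)\cL\psi-u\cdot\nabla\psi-v\nabla P+mz\tv'e_1 .
\end{align*}
On a time interval $[0,T]$ with $T\le1$, put $N_k(U)=\|U\|_{L^\infty H^k}+\|\nabla\psi\|_{L^2H^k}$. Let $B=\{N_2\le r\}$, with $r\le1$ so small that $v\ge v_+/2$ on $B$. By weak compactness, $B$ is complete for the norm $N_0$.

For $U\in B$, compute $u$, $F$ and $G$ from $U$. Let $\hat U$ solve the linear equations
\[
\partial_t\hat\phi+u\cdot\nabla\hat\phi=F,\qquad\partial_t\hat\psi-v_+\cL\hat\psi=G
\]
with the given data $U_0$. Since $\|\nabla u\|_{L^1\cM}\le C$, the standard energy estimates for transport equations and for parabolic systems with constant coefficients give $\hat U\in C([0,T];H^2)$ and
\begin{equation}\label{lin}
N_k(\hat U)\le C\big(\|U_0\|_{H^k}+\|F\|_{L^1H^k}+\|G\|_{L^2H^{k-1}}\big),\qquad k=0,2 .
\end{equation}
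Put $\Theta=\sqrt T+r+\delta$. By \eqref{mult}, $\|F\|_{L^1H^2}+\|G\|_{L^2H^1}\le C\Theta r$. So $U\mapsto\hat U$ maps $B$ into itself when $\Theta$ and $\|U_0\|_{H^2}/r$ are small.

For $U,U^\sharp\in B$, write $[h]=h-h^\sharp$. Then $[\hat U]$ solves the same linear equations with zero data and with the sources
\begin{gather*}
v\dv[\psi]+[\phi]\dv\psi^\sharp-[z]\tv'-[\psi]\cdot\nabla\hat\phi^\sharp,\\
(v-v_+)\cL[\psi]-u\cdot\nabla[\psi]-v\nabla[P]+[\phi](\cL\psi^\sharp-\nabla P^\sharp)-[\psi]\cdot\nabla\psi^\sharp+m[z]\tv'e_1 .
\end{gather*}
We use \eqref{mult} and the product rules $H^1\cdot H^1\subset L^2$ and $L^2\cdot H^1\subset H^{-1}$. They bound the first source in $L^1L^2$, and the second in $L^2H^{-1}$, by $C\Theta N_0([U])$. By \eqref{lin} with $k=0$, the map is a contraction for small $\Theta$. Fix such $r$ and $T=T_0$, and then a sufficiently small $r_0<r$. The fixed point is the required solution.

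Finally, any solution with these data belongs to $B$ on a short enough time interval. It is therefore the unique fixed point on that interval. \qed

\begin{thebibliography}{99}

\bibitem{G} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, Arch. Rational Mech. Anal. 95 (1986), 325--344.

\bibitem{HKL} S. Han, M.-J. Kang and H. Lee, The method of $a$-contraction with shifts used for long-time behavior toward viscous shock, arXiv:2410.12875.

\bibitem{KKL} M.-J. Kang, H. Kim and H. Lee, Asymptotic stability of viscous shock for the outflow problem of 3D Navier--Stokes system, arXiv:2609.07071.

\bibitem{KL} M.-J. Kang and H. Lee, Long-time behavior toward composite wave of shocks for 3D barotropic Navier--Stokes system, arXiv:2406.11215.

\bibitem{KV0} M.-J. Kang and A. Vasseur, $L^2$-contraction for shock waves of scalar viscous conservation laws, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 34 (2017), 139--156.

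\bibitem{KV} M.-J. Kang and A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, J. Eur. Math. Soc. 23 (2021), 585--638.

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations, Adv. Math. 419 (2023), 108963.

\bibitem{KNZ} S. Kawashima, S. Nishibata and P. Zhu, Asymptotic stability of the stationary solution to the compressible Navier--Stokes equations in the half space, Comm. Math. Phys. 240 (2003), 483--500.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, $a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system, arXiv:2611.01258.

\bibitem{Le} N. Leger, $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method, Arch. Ration. Mech. Anal. 199 (2011), 761--778.

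\bibitem{L} T.-P. Liu, Nonlinear stability of shock waves for viscous conservation laws, Mem. Amer. Math. Soc. 56 (1985), no. 328.

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of small-amplitude shock profiles of symmetric hyperbolic-parabolic systems, Comm. Pure Appl. Math. 57 (2004), 841--876.

\bibitem{MNd} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 2 (1985), 17--25.

\bibitem{M} J. Meng, Time-asymptotic stability of composite weak planar waves for a general $n\times n$ multi-D viscous system, arXiv:2501.14188.

\bibitem{SX} A. Szepessy and Z. Xin, Nonlinear stability of viscous shock waves, Arch. Rational Mech. Anal. 122 (1993), 53--103.

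\bibitem{W} T. Wang, Stability of the composite wave of two planar viscous shock waves for the compressible Navier--Stokes system, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025), 1455--1508.

\bibitem{WW} T. Wang and Y. Wang, Nonlinear stability of planar viscous shock wave to three-dimensional compressible Navier--Stokes equations, J. Eur. Math. Soc., DOI 10.4171/JEMS/1486; arXiv:2204.09428.

\bibitem{Y} Q. Yuan, Time-asymptotic stability of planar Navier--Stokes shocks with spatial oscillations, arXiv:2212.13414.

\end{thebibliography}

\end{document}
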